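\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\dbar}{\bar\partial}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Thomson's decomposition on Riemann surfaces and Stein curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46E15 (Primary), 30E10, 30F99, 32E10, 47B20 (Secondary)}

\keywords{bounded point evaluations, approximation in the mean, Stein
curves, Cauchy transforms, subnormal tuples}


\begin{abstract}
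For $\mu$ a compactly supported measure on a reduced Stein curve and
$1\le p<\infty$, the closure of the holomorphic functions in $L^p(\mu)$ is
the direct sum of a full $L^p$ space and countably many irreducible spaces
of holomorphic functions. The bounded elements of each irreducible summand
are exactly the bounded holomorphic functions on its curve of point
evaluations. This extends Thomson's structure theorem from the plane and
answers a question raised in \cite{Pre}, both for open Riemann surfaces and
for singular curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ denote a curve, by which we mean a second countable reduced complex
space of pure dimension one. Let $\mu$ be a finite positive Borel measure
with compact support in $X$, let $1\le p<\infty$, and let $A^p(X,\mu)$
denote the closure in $L^p(\mu)$ of the algebra $\cO(X)$ of holomorphic
functions.

A point $x$ is a \emph{bounded point evaluation} for this space if there is
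a constant $C$ so that
\begin{equation*}
  |f(x)|\le C\|f\|_{L^p(\mu)}
\end{equation*}
for every $f\in\cO(X)$. Evaluation at $x$ then extends to a continuous
functional, written $f\mapsto\hat f(x)$. The space is \emph{pure} if it
contains no $L^p(\mu|_\Delta)$ with $\mu(\Delta)>0$, and it is
\emph{irreducible} if the only characteristic functions in it are $0$ and
$1$. If $K$ is a compact set carrying $\mu$, we write $\cO(K)$ for the
functions holomorphic near $K$ and $R^p(K,\mu)$ for their closure in
$L^p(\mu)$. The same terminology applies to this space.

When $X=\C$, the space $A^p(X,\mu)$ is the closure $P^p(\mu)$ of the
polynomials. Thomson \cite{Th} proved that it has an open set of bounded
point evaluations unless it is all of $L^p(\mu)$. He also determined its
structure: it is the direct sum of an $L^p$ space and irreducible spaces,
and the bounded elements of each of the latter form $H^\infty$ of a simply
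connected domain. For $p=2$ this describes the reducing subspaces and the
commutant of every cyclic subnormal operator. Corresponding results for
planar $R^p(K,\mu)$ were obtained by Conway and Elias \cite{CE} for a class
of sets including the finitely connected ones, and by Brennan \cite{Br2}
when the diameters of the complementary components are bounded below.
Conway and Yang \cite{CY} treat arbitrary compact planar sets by means of
analytic capacity.

The recent preprint \cite{Pre} gives existence theorems for bounded point
evaluations on open Riemann surfaces and on reduced Stein curves. The first
of its concluding problems asks whether Thomson's decomposition holds in
these two settings. In this paper we show that it holds in both.

Singular points affect the form of the answer. Suppose $X$ is the union of
the coordinate axes in $\C^2$. If $\mu$ is arc length on the unit circle of
one axis, then the bounded point evaluations fill a disk which is not open
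in $X$. If $\mu$ is arc length on both circles, then there is a single
irreducible summand, and it lives on two crossing disks.

To allow for this, let $\pi:M\to X$ denote the normalization, so that $M$
is a possibly disconnected Riemann surface. The points of $\pi^{-1}(x)$
correspond to the local branches of $X$ at $x$. Given an open set
$W\subset M$, we make $Y=\pi(W)$ into a curve by taking its germ at $x$ to
be the union of the branches which correspond to points of $W$. Thus $Y$
has the quotient topology from $W$. A holomorphic function on $Y$ is a
function in $\cO(W)$ which, for each $x\in Y$, agrees near
$W\cap\pi^{-1}(x)$ with the pullback of a germ in $\cO_{X,x}$. If $X$ is
nonsingular, then $Y=W$. We call $W$ \emph{Runge} if $M\setminus W$ has no
compact component.

Our main result is as follows.

\begin{theorem}
\label{thm:main}
Suppose $X$ is a Stein curve. There is a relatively compact Runge open set
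$W\subset M$, possibly empty, and a Borel partition
$\Delta_0,\Delta_1,\dots$ of $X$, with one set $\Delta_i$, $i\ge1$, for each
component $Y_i$ of the curve $Y=\pi(W)$, so that
\begin{equation}
\label{eq:decomp}
  A^p(X,\mu)=L^p(\mu|_{\Delta_0})\oplus
  \bigoplus_{i\ge1}A^p(X,\mu|_{\Delta_i}),
\end{equation}
the sum being an $\ell^p$ sum. For each $i\ge1$,
\begin{enumerate}
\item $A^p(X,\mu|_{\Delta_i})$ is pure and irreducible;
\item its set of bounded point evaluations is $Y_i$, and $\mu|_{\Delta_i}$
  is carried by the closure of $Y_i$ in $X$;
\item $f\mapsto\hat f$ is a continuous injection of
  $A^p(X,\mu|_{\Delta_i})$ into $\cO(Y_i)$; and
\item this map is an isometric algebra isomorphism and weak-$*$
  homeomorphism of $A^p(X,\mu|_{\Delta_i})\cap L^\infty(\mu|_{\Delta_i})$
  onto $H^\infty(Y_i)$.
\end{enumerate}
\end{theorem}

On an open Riemann surface every relatively compact Runge open set occurs
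(Proposition~\ref{prop:converse}), so no further restriction can be placed
on $W$.

We sketch the argument for a nonsingular $X$. Restricting $\mu$ to
coordinate disks loses too much: the polynomials are dense in $L^2$ of a
proper closed arc of the circle, and no trace of $H^2$ remains. We cut off
Cauchy transforms instead. If $g\mu$ annihilates the holomorphic functions,
then $g\mu=\dbar\omega_g$ for a compactly supported integrable form
$\omega_g$. For a smooth $\chi$ supported in a coordinate disk, the planar
measure
\begin{equation*}
  \nu=\dbar(\chi\omega_g)=\chi g\mu+\dbar\chi\wedge\omega_g
\end{equation*}
annihilates the polynomials. Its second term may be singular with respect
to $\mu$. Nevertheless, on holomorphic functions the $L^1(|\nu|)$ norm is
dominated by the $L^p(\mu)$ norm. So we apply Thomson's theorem to $|\nu|$
\emph{with exponent one}, whatever the value of $p$. The outcome is the
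inequality of measures
\begin{equation*}
  |\dbar(\varphi\,\omega_g)|\le\|\varphi\|_\infty|g|\mu,
  \qquad \varphi\in H^\infty(W).
\end{equation*}
This inequality is local, so no patching is required, and it forces
$\dbar(\varphi\,\omega_g)=fg\mu$ for one bounded function $f$ independent
of $g$. The Hahn--Banach theorem puts $f$ in $A^p(X,\mu)$. Taking $\varphi$
to be the characteristic function of a component gives the decomposition.

The deep input is Thomson's planar theorem, which we use without reproving
it. Localizing an annihilating measure through its Cauchy transform is
Bishop's method \cite{Bi}, developed on Riemann surfaces by Kodama
\cite{Ko}. Estimating holomorphic functions against the Cauchy transform of
an annihilator is likewise familiar from \cite{Th} and \cite{Br1}. What we
add is the use of these devices to transfer the whole $H^\infty$ calculus,
and the analysis at singular points.

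Section~\ref{sec:cauchy} collects facts about Cauchy transforms, and
Section~\ref{sec:planar} puts the planar theorem in the form we need. The
localization is carried out in Section~\ref{sec:local}. Singular points are
treated in Section~\ref{sec:singular}, where Theorem~\ref{thm:main} is
deduced from a result about $R^p(K,\mu)$ for sets $K$ without arbitrarily
small holes.

The final section concerns arbitrary compact sets, boundary values, and
subnormal tuples. For an arbitrary $K$ we obtain the decomposition into
irreducible summands. We do not obtain an analogue of the description of
their bounded elements which Conway and Yang give in the plane.

\section{Cauchy Transforms and Annihilating Measures}
\label{sec:cauchy}

Through Section~\ref{sec:local}, $M$ is a possibly disconnected Riemann
surface with no compact component, and $L\subset M$ is compact. We use two
standard facts \cite[\S26]{Fo}. Finitely many jets of a function in
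$\cO(M)$ may be prescribed at will. Also, for each $\lambda\in M$ there is
an $h_\lambda\in\cO(M)$ whose only zero is a simple zero at $\lambda$.

\subsection{The Cauchy kernel}

Fix a smooth conformal metric on $M$. For a locally integrable
$(1,0)$-form $\omega$, let $|\omega|$ denote its pointwise norm times area
measure, and let $\dbar\omega$ denote the distribution
\begin{equation*}
  \eta\mapsto\int_M\omega\wedge\dbar\eta,\qquad\eta\in C_c^\infty(M).
\end{equation*}

By a theorem of Behnke and Stein \cite{BS}, $M$ has a Cauchy kernel. This
is a $(1,0)$-form $\kappa_x(y)$ in $y$, holomorphic in $(x,y)$ off the
diagonal, which in any chart differs from $dy/(2\pi i(y-x))$ by a
holomorphic term. We take it to be zero when $x$ and $y$ are in different
components. Stokes' theorem gives
\begin{equation}
\label{eq:pompeiu}
  \eta(x)=\int_M\kappa_x\wedge\dbar\eta,\qquad\eta\in C_c^\infty(M).
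\end{equation}

\begin{lemma}
\label{lem:transform}
If a complex measure $\nu$ on $L$ annihilates $\cO(L)$, then
\begin{equation*}
  \omega_\nu=\int\kappa_x\,d\nu(x)
\end{equation*}
is the unique integrable $(1,0)$-form which vanishes off $L$ and satisfies
$\dbar\omega_\nu=\nu$. There is a constant $C_L$ so that
\begin{equation}
\label{eq:basic}
  \int|\omega_\nu|\le C_L\|\nu\|
  \qquad\text{and}\qquad
  \omega_{f\nu}=f\omega_\nu\quad\text{for }f\in\cO(L).
\end{equation}
Conversely, if $\omega$ is integrable and vanishes off $L$, and if
$\dbar\omega$ is a measure, then this measure is carried by $L$ and
annihilates $\cO(L)$.
\end{lemma}

\begin{proof}
For $y\notin L$, the coefficient of $\kappa_x(y)$ belongs to $\cO(L)$ as a
function of $x$. Hence $\omega_\nu(y)=0$. The singularity of the kernel is
integrable, so $C_L=\sup_{x\in L}\int_L|\kappa_x|$ is finite. Fubini's
theorem gives the inequality and, with \eqref{eq:pompeiu}, the identity
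$\dbar\omega_\nu=\nu$. Two solutions differ by a holomorphic form with
compact support, and such a form is zero.

A function $f\in\cO(L)$ agrees near $L$ with a member of $C_c^\infty(M)$
whose $\dbar$ vanishes near $L$. Using this as a test function proves the
converse. It also shows that $\dbar(f\omega_\nu)=f\nu$, so that
$f\omega_\nu=\omega_{f\nu}$ by uniqueness.
\end{proof}

\subsection{Annihilators}

Suppose $\mu$ is carried by $L$, let $q$ be the exponent conjugate to $p$,
and put
\begin{equation*}
  \cN=\Bigl\{g\in L^q(\mu):\int fg\,d\mu=0\text{ for all }f\in\cO(L)\Bigr\},
  \qquad \cB=R^p(L,\mu)\cap L^\infty(\mu).
\end{equation*}
By the Hahn--Banach theorem, $R^p(L,\mu)$ consists of the functions in
$L^p(\mu)$ which annihilate $\cN$. In particular, $\cB$ is weak-$*$ closed
in $L^\infty(\mu)$. Approximating one factor at a time shows that $\cB$
multiplies $R^p(L,\mu)$ into itself. Thus $\cB$ is an algebra and
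$\cB\cN\subset\cN$.

The next lemma is a form of Chaumat's lemma (see \cite{Co}). Its proof
applies to any closed subspace of $L^p(\mu)$.

\begin{lemma}
\label{lem:g0}
There is a $g_0\in\cN$ so that every $g\in\cN$ vanishes almost everywhere
on $\Delta_0=\{g_0=0\}$. The space $R^p(L,\mu)$ contains
$L^p(\mu|_{\Delta_0})$, and it is pure if and only if $\mu(\Delta_0)=0$.
\end{lemma}

\begin{proof}
Choose $g_1,g_2,\dots$ in the unit ball of $\cN$ so that
$E=\bigcup\{g_n\ne0\}$ has the largest possible measure. For almost every
$x\in E$, the sum $\sum t_n2^{-n}g_n(x)$ is nonzero for almost every
$t\in[0,1]^{\mathbb N}$. By Fubini's theorem, some $t$ gives a sum $g_0$
which is nonzero almost everywhere on $E$. The remaining assertions hold
because $L^p(\mu|_\Delta)$ lies in $R^p(L,\mu)$ exactly when every member
of $\cN$ vanishes on $\Delta$.
\end{proof}

We abbreviate $\omega_{g\mu}$ to $\omega_g$. For $g\in\cN$,
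equation \eqref{eq:basic} and H\"older's inequality give
\begin{equation}
\label{eq:dominate}
  \int|f|\,|\omega_g|\le C_L\|g\|_q\|f\|_p,\qquad f\in\cO(L).
\end{equation}
Similarly, if $f_n\in\cO(L)$ and $f_n\to f$ in $L^p(\mu)$, then $fg\mu$
annihilates $\cO(L)$ and
\begin{equation}
\label{eq:converge}
  \int|f_n\omega_g-\omega_{fg}|\to0.
\end{equation}

\subsection{Characters}

By a character we mean a unital multiplicative linear functional. A bounded
point evaluation is represented by a function in $L^q(\mu)\subset L^1(\mu)$.
Approximating one factor at a time, we see that it gives a weak-$*$
continuous character of $\cB$. Cauchy transforms are a second source of
such characters.

\begin{lemma}
\label{lem:characters}
Let $g\in\cN$. For area almost every $\lambda$ with
$\omega_g(\lambda)\ne0$, there is a weak-$*$ continuous character
$e_\lambda$ of $\cB$ such that $e_\lambda(f)=f(\lambda)$ for $f\in\cO(L)$.
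\end{lemma}

\begin{proof}
For almost every $\lambda$, there is no point mass of $\mu$ at $\lambda$
and $x\mapsto\kappa_x(\lambda)g(x)$ is $\mu$-integrable. If also
$\omega_g(\lambda)\ne0$, then $\lambda\in L$ and
\begin{equation*}
  e_\lambda(f)=\frac{1}{\omega_g(\lambda)}
  \int\kappa_x(\lambda)f(x)g(x)\,d\mu(x)
\end{equation*}
defines a weak-$*$ continuous functional on $L^\infty(\mu)$. For
$f\in\cO(L)$, the coefficient of $(f(x)-f(\lambda))\kappa_x(\lambda)$ is
holomorphic in $x$ near $L$. Hence $e_\lambda(f)=f(\lambda)$.

Fix $f,u\in\cB$. Since $ug\in\cN$, by \eqref{eq:converge} there are
$f_n\in\cO(L)$ with $f_n\omega_g\to\omega_{fg}$ and
$f_n\omega_{ug}\to\omega_{fug}$ almost everywhere. Dividing by
$\omega_g(\lambda)$ gives $f_n(\lambda)\to e_\lambda(f)$ and
\begin{equation}
\label{eq:mult}
  e_\lambda(fu)=e_\lambda(f)e_\lambda(u)
\end{equation}
for almost every $\lambda$ under consideration.

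As $L^1(\mu)$ is separable, $\cB$ has a countable weak-$*$ dense subset.
Outside a single null set, \eqref{eq:mult} holds for all $f,u$ in this
subset. Both sides are weak-$*$ continuous in each variable separately, so
the identity extends to $\cB$.
\end{proof}

\section{Some Consequences of the Planar Theorem}
\label{sec:planar}

Let $\tau$ be a finite positive measure with compact support in $\C$. Then
$P^1(\tau)=R^1(L,\tau)$ for any large closed disk $L$, so the previous
section applies. The following is \cite[Theorem~5.8]{Th} for exponent one,
with the irreducible summands added together.

\begin{theorem}[Thomson]
\label{thm:thomson}
If $P^1(\tau)$ is pure, then there is a bounded open set $G=G(\tau)$ with
simply connected components which has the following properties. Each point
of $G$ is a bounded point evaluation, with constants bounded on compact
subsets of $G$. The map $F\mapsto\hat F$ is an isometric algebra
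isomorphism and weak-$*$ homeomorphism of $P^1(\tau)\cap L^\infty(\tau)$
onto $H^\infty(G)$.
\end{theorem}

\begin{lemma}
\label{lem:inG}
If $P^1(\tau)$ is pure and $e$ is a weak-$*$ continuous character of
$P^1(\tau)\cap L^\infty(\tau)$, then $e(z)\in G$. In particular, every
bounded point evaluation lies in $G$.
\end{lemma}

\begin{proof}
View $e$ as a character of $H^\infty(G)$. The characteristic functions of
the components of $G$ sum weak-$*$ to $1$, so $e$ takes the value $1$ on
one of them. A Riemann map of that component turns $e$ into a weak-$*$
continuous character of $H^\infty(\mathbb D)$. Let $a$ be its value on the
coordinate function $\zeta$. Since $\zeta^n\to0$ weak-$*$, we have $|a|<1$.
Since the polynomials are weak-$*$ dense in $H^\infty(\mathbb D)$, the
character is evaluation at $a$. Thus $e$ is evaluation at a point of $G$.
\end{proof}

Here and below, a function on an open set is extended by zero when it
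multiplies a form.

\begin{proposition}
\label{prop:planar}
Suppose $\omega$ is an integrable $(1,0)$-form on $\C$ with compact support
and $\nu=\dbar\omega$ is a measure. Then $P^1(|\nu|)$ is pure, and
$\omega=0$ almost everywhere off $G=G(|\nu|)$. For each
$\varphi\in H^\infty(G)$, the distribution $\dbar(\varphi\omega)$ is a
measure and
\begin{equation*}
  |\dbar(\varphi\omega)|\le\|\varphi\|_\infty|\nu|.
\end{equation*}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:transform}, $\omega=\omega_\nu$ and the unimodular
function $d\nu/d|\nu|$ annihilates $P^1(|\nu|)$. So this space is pure.
Lemmas~\ref{lem:characters} and \ref{lem:inG} show that almost every point
at which $\omega\ne0$ belongs to $G$.

By Theorem~\ref{thm:thomson} there is an $F\in P^1(|\nu|)$ with
$\hat F=\varphi$ and $|F|\le\|\varphi\|_\infty$. Choose polynomials
$f_n\to F$ in $L^1(|\nu|)$. They converge to $\varphi$ on $G$, so
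$f_n\omega\to\varphi\omega$ almost everywhere. Comparing with
\eqref{eq:converge} gives $\varphi\omega=\omega_{F\nu}$. Hence
$\dbar(\varphi\omega)=F\nu$.
\end{proof}

\section{Localization}
\label{sec:local}

We return to a measure $\mu$ on $L\subset M$. Let $W=W(\mu)$ denote the set
of points having an open neighborhood $U\subset L$ for which there is an
estimate
\begin{equation*}
  \sup_U|f|\le C\|f\|_{L^p(\mu)},\qquad f\in\cO(L).
\end{equation*}
Then $W$ is open and $f\mapsto\hat f$ maps $R^p(L,\mu)$ continuously into
$\cO(W)$.

\subsection{Small disks}

\begin{definition}
The set $L$ has \emph{no small holes} if each point of $L$ has a
neighborhood which contains no component of $M\setminus L$.
\end{definition}

We assume this for the rest of the section. Call a coordinate disk $D$
\emph{small} if its closure lies in the chart and contains no component of
$M\setminus L$. The small disks cover $L$. We identify each of them with
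its image in $\C$.

\begin{lemma}
\label{lem:small}
Suppose $D$ is a small disk and $\tau$ is a finite positive measure on
$L\cap\overline D$. If $P^1(\tau)$ is pure and
\begin{equation}
\label{eq:tau}
  \int|f|\,d\tau\le C\|f\|_{L^p(\mu)},\qquad f\in\cO(L),
\end{equation}
then $G(\tau)\subset W$.
\end{lemma}

\begin{proof}
Put $E=L\cap\overline D$. A bounded component of $\C\setminus E$ would lie
in $D$ and have its boundary in $L$, and so would be a component of
$M\setminus L$. Thus $\C\setminus E$ is connected and $E$ is polynomially
convex.

Applying the point evaluation estimate to powers of a polynomial shows that
$G(\tau)\subset E$. By Runge's theorem, each $f\in\cO(L)$ is a uniform
limit of polynomials on $E$. Hence on a compact subset of $G(\tau)$ we have
$|f|\le C'\int|f|\,d\tau$, and \eqref{eq:tau} finishes the proof.
\end{proof}

\begin{proposition}
\label{prop:T}
For every $g\in\cN$, the form $\omega_g$ vanishes almost everywhere off
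$W$. For every $\varphi\in H^\infty(W)$, there is a linear map
$T:\cN\to\cN$ such that
\begin{equation}
\label{eq:T}
  \omega_{Tg}=\varphi\,\omega_g
  \qquad\text{and}\qquad
  |Tg|\le\|\varphi\|_\infty|g|\quad\mu\text{-almost everywhere.}
\end{equation}
\end{proposition}

\begin{proof}
Fix $g\in\cN$ and a point of $L$. Choose a small disk $D$ about this point,
and $\chi\in C_c^\infty(D)$ equal to $1$ on an open neighborhood $V$ of it.
The measure
\begin{equation*}
  \nu=\dbar(\chi\omega_g)=\chi g\mu+\dbar\chi\wedge\omega_g
\end{equation*}
is carried by $L\cap\overline D$, and $|\nu|\le C(|g|\mu+|\omega_g|)$. By
H\"older's inequality and \eqref{eq:dominate}, the measure $\tau=|\nu|$
satisfies \eqref{eq:tau}.

Proposition~\ref{prop:planar} and Lemma~\ref{lem:small} show that
$\chi\omega_g$ vanishes almost everywhere off $G(\tau)$ and that
$G(\tau)\subset W$. In particular, $\varphi$ restricts to a member of
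$H^\infty(G(\tau))$, and so
$|\dbar(\varphi\chi\omega_g)|\le\|\varphi\|_\infty|\nu|$. On $V$ this reads
\begin{equation}
\label{eq:localineq}
  |\dbar(\varphi\,\omega_g)|\le\|\varphi\|_\infty|g|\mu.
\end{equation}

Finitely many of the sets $V$ cover $L$, and $\omega_g=0$ off $L$. Thus
$\omega_g=0$ almost everywhere off $W$, and $\dbar(\varphi\,\omega_g)$ is a
measure satisfying \eqref{eq:localineq} on all of $M$. Let $Tg$ be its
density with respect to $\mu$. Then $Tg\in L^q(\mu)$, and
Lemma~\ref{lem:transform} gives $Tg\in\cN$ and
$\omega_{Tg}=\varphi\,\omega_g$.
\end{proof}

Combining the first assertion with \eqref{eq:converge}, we obtain
\begin{equation}
\label{eq:hat}
  \omega_{fg}=\hat f\,\omega_g,\qquad f\in R^p(L,\mu),\quad g\in\cN.
\end{equation}

\subsection{The bounded elements}

The following lemma allows $\hat f$ to be recovered from \eqref{eq:hat}.

\begin{lemma}
\label{lem:nonzero}
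If $\psi\in\cO(W)$ and $\psi\,\omega_g=0$ almost everywhere for each
$g\in\cN$, then $\psi=0$.
\end{lemma}

\begin{proof}
Otherwise there is a component $W'$ of $W$ on which every $\omega_g$
vanishes almost everywhere. Choose $\lambda\in W'$ with
$\mu(\{\lambda\})=0$, and let $k\in L^q(\mu)$ represent evaluation at
$\lambda$. Then $g=h_\lambda k\in\cN$. On $W'$ we have
$g\mu=\dbar\omega_g=0$, so $k=0$ $\mu$-almost everywhere on $W'$.

Choose $\eta\in C_c^\infty(M)$ equal to $1/h_\lambda$ near $L\setminus W'$.
The form $\omega_g$ is carried by $L\setminus W'$, where $\dbar\eta=0$.
Therefore
\begin{equation*}
  1=\int k\,d\mu=\int\eta g\,d\mu=\int\omega_g\wedge\dbar\eta=0,
\end{equation*}
a contradiction.
\end{proof}

\begin{theorem}
\label{thm:smooth}
Let $\Delta_0$ be as in Lemma~\ref{lem:g0}, and let $f\in R^p(L,\mu)$.
\begin{enumerate}
\item If $U\subset M$ is open and $\hat f=0$ on $U\cap W$, then $f=0$
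  almost everywhere on $U\setminus\Delta_0$.
\item We have $\hat f=0$ if and only if $f\in L^p(\mu|_{\Delta_0})$.
\item Evaluation is an isometric algebra isomorphism from the members of
  $\cB$ which vanish on $\Delta_0$ onto $H^\infty(W)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:hat}, $fg_0\mu=\dbar(\hat f\omega_{g_0})$. This proves (1) and
one implication in (2). Conversely, if $f$ vanishes off $\Delta_0$, then
$fg=0$ for every $g\in\cN$. So $\hat f=0$ by \eqref{eq:hat} and
Lemma~\ref{lem:nonzero}.

Evaluation at a point of $W$ is a character of the Banach algebra $\cB$.
Hence the map in (3) is a contractive homomorphism, and by (2) it is
injective. Let $\varphi\in H^\infty(W)$ and take $T$ from
Proposition~\ref{prop:T}. Define $f=(Tg_0)/g_0$ off $\Delta_0$ and $f=0$ on
$\Delta_0$. Then $\|f\|_\infty\le\|\varphi\|_\infty$.

Fix $g\in\cN$. Applying \eqref{eq:T} to $g-cg_0$, we find that for almost
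every $x$,
\begin{equation*}
  |(Tg)(x)-c\,(Tg_0)(x)|\le\|\varphi\|_\infty|g(x)-c\,g_0(x)|
\end{equation*}
for all $c\in\mathbb Q+i\mathbb Q$, and hence for all $c\in\C$. The choice
$c=g(x)/g_0(x)$ gives $Tg=fg$ off $\Delta_0$. On $\Delta_0$ both sides are
zero.

It follows that $fg\in\cN$, and in particular $\int fg\,d\mu=0$, for every
$g\in\cN$. Thus $f\in R^p(L,\mu)$. Finally,
$\hat f\omega_g=\omega_{fg}=\varphi\,\omega_g$ for every $g\in\cN$, so
$\hat f=\varphi$ by Lemma~\ref{lem:nonzero}.
\end{proof}

\subsection{Exceptional points}

Two more facts are needed in order to deal with singularities.

\begin{lemma}
\label{lem:bpe}
If $\lambda\in L$ is a bounded point evaluation for $R^p(L,\mu)$ and
$\mu(\{\lambda\})=0$, then $\lambda\in W$.
\end{lemma}

\begin{proof}
Let $k\in L^q(\mu)$ represent evaluation at $\lambda$, and let $\omega$ be
the Cauchy transform of the annihilating measure $k\mu-\delta_\lambda$. For
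$f\in\cO(L)$, equation \eqref{eq:basic} gives
\begin{equation*}
  \int|f|\,|\omega|\le C_L\Bigl(\int|fk|\,d\mu+|f(\lambda)|\Bigr)
  \le2C_L\|k\|_q\|f\|_p.
\end{equation*}
Choose a smooth $\chi$, supported in a small disk and equal to $1$ near
$\lambda$, and put
\begin{equation*}
  \rho=\chi k\mu+\dbar\chi\wedge\omega=\dbar(\chi\omega)+\delta_\lambda.
\end{equation*}
The first expression shows that $\tau=|\rho|$ satisfies \eqref{eq:tau} and
has no mass at $\lambda$. The second shows that $\int f\,d\rho=f(\lambda)$
for polynomials $f$.

Thus $(z-\lambda)\,d\rho/d\tau$ is a bounded annihilator of $P^1(\tau)$
which is nonzero almost everywhere. So $P^1(\tau)$ is pure, and $\lambda$
is a bounded point evaluation for it. By Lemmas~\ref{lem:inG} and
\ref{lem:small}, $\lambda\in G(\tau)\subset W$.
\end{proof}

\begin{lemma}
\label{lem:weight}
If $h\in\cO(M)$ has finitely many zeros, then $W(|h|^p\mu)=W(\mu)$.
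Consequently, deleting finitely many point masses from $\mu$ does not
change $W$.
\end{lemma}

\begin{proof}
Since $h$ is bounded on $L$, we have $W(|h|^p\mu)\subset W(\mu)$. About a
point of $W(\mu)$, choose a closed coordinate disk in $W(\mu)$ whose
boundary misses the zeros of $h$. On this boundary,
$|f|\le C|hf|\le C'\|hf\|_{L^p(\mu)}$. By the maximum principle the same
bound on $|f|$ holds inside. For the last assertion, choose $h$ to vanish
at the points in question.
\end{proof}

\section{Singular Curves and the Decomposition}
\label{sec:singular}

Now let $X$ be a curve and let $\mu$ be carried by a compact set
$K\subset X$ which contains no irreducible component of $X$. After deleting
a point outside $K$ from each compact irreducible component, we may assume
that the normalization $M$ has no compact component. Put $L=\pi^{-1}(K)$.
In this section we assume that $L$ has no small holes.

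\subsection{Passing to the normalization}
\label{subsec:normal}

Let $Z\subset K$ be a finite set containing the singular points of $X$ in
$K$. We identify $K\setminus Z$ with $L\setminus\pi^{-1}(Z)$, and $\cO(K)$
with its pullback to $L$. Thus $\cO(K)$ consists of the members of $\cO(L)$
whose germs along $\pi^{-1}(x)$ come from $\cO_{X,x}$ for every $x\in Z$.

The local ring of a reduced curve contains an ideal of finite codimension
in its normalization, namely the conductor. So there is an $m\ge1$ such
that, for $x\in Z$, every germ along $\pi^{-1}(x)$ which vanishes to order
$m$ at all of these points comes from $\cO_{X,x}$. In particular,
\begin{equation}
\label{eq:conductor}
  h\,\cO(L)\subset\cO(K),\qquad\text{where}\quad
  h=\prod_{\lambda\in\pi^{-1}(Z)}h_\lambda^m.
\end{equation}

Let $\sigma$ denote $\mu|_{K\setminus Z}$, viewed as a measure on $L$. Put
$W=W(\sigma)$ and $Y=\pi(W)$. By Lemma~\ref{lem:weight}, these sets do not
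depend on the choice of $Z$.

Each $f\in R^p(K,\mu)$ restricts to a member of $R^p(L,\sigma)$, and so
defines $\hat f\in\cO(W)$. This function is the locally uniform limit on
$W$ of any sequence in $\cO(K)$ converging to $f$. Membership in $\cO(Y)$
amounts to finitely many linear conditions on jets at points of $W$. Hence
$\hat f\in\cO(Y)$. Since convergence in $L^p(\mu)$ implies convergence at
point masses,
\begin{equation}
\label{eq:atoms}
  f(x)=\hat f(x)\qquad\text{if }x\in Y\text{ and }\mu(\{x\})>0.
\end{equation}

The conditions defining $\cO(K)$ also involve points outside $W$. The next
lemma shows that these conditions disappear on taking the closure. Let $b$
denote the product of those factors $h_\lambda^m$ of $h$ for which
$\lambda\in W$.

\begin{lemma}
\label{lem:release}
If $u\in R^p(L,\sigma)$, then the function $bu\one_{K\setminus Z}$ lies in
the closure of $h\,\cO(L)$ in $L^p(\mu)$. If $x\in K\setminus Y$, then
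there are $a_n\in\cO(K)$ with
\begin{equation*}
  a_n(x)=1,\qquad a_n\to\one_{\{x\}}\text{ in }L^p(\mu),
  \qquad a_n\to0\text{ on }Y.
\end{equation*}
\end{lemma}

\begin{proof}
We pass from $b$ to $h$ by multiplying successively by factors $h_\lambda$
with $\lambda\in\pi^{-1}(Z)\setminus W$. Let $b'$ be one of the partial
products and $h_\lambda$ the next factor. The measure $|b'|^p\sigma$ has no
mass at $\lambda$. By Lemmas~\ref{lem:weight} and \ref{lem:bpe}, evaluation
at $\lambda$ is unbounded on $\cO(L)$ in the norm of $L^p(|b'|^p\sigma)$.
Its kernel $h_\lambda\cO(L)$ is therefore dense. In other words,
$b'h_\lambda\cO(L)$ and $b'\cO(L)$ have the same closure in $L^p(\sigma)$.
By induction, so do $h\,\cO(L)$ and $b\,\cO(L)$. The members of $h\,\cO(L)$
vanish on $Z$, and the first assertion follows.

For the second we may enlarge $Z$ so that $x\in Z$. Choose $a\in\cO(M)$ so
that $a-1$ vanishes to order $m$ along $\pi^{-1}(x)$, and $a$ vanishes to
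order $m$ at the other points of $\pi^{-1}(Z)$. Then $a\in\cO(K)$. Also
$a\in b\,\cO(L)$, since $\pi^{-1}(x)$ misses $W$. By the first assertion
there are $v_n\in h\,\cO(L)$ converging to $a\one_{K\setminus Z}$ in
$L^p(\mu)$. The functions $a_n=a-v_n$ have the first two properties. They
tend to $0$ in $L^p(\sigma)$, which gives the third.
\end{proof}

Let $\Delta_0'\subset K\setminus Z$ be the set supplied by
Lemma~\ref{lem:g0} for $R^p(L,\sigma)$, and put
$\Delta_0=\Delta_0'\cup(Z\setminus Y)$.

\begin{proposition}
\label{prop:singular}
The space $R^p(K,\mu)$ contains $L^p(\mu|_{\Delta_0})$, and this subspace
is the kernel of $f\mapsto\hat f$. Evaluation is an isometric algebra
isomorphism from the bounded members of $R^p(K,\mu)$ which vanish on
$\Delta_0$ onto $H^\infty(Y)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:release}, $R^p(K,\mu)$ contains $bL^p(\mu|_{\Delta_0'})$.
This is dense in $L^p(\mu|_{\Delta_0'})$ because $b$ has no zeros on
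$\Delta_0'$. The same lemma shows that $R^p(K,\mu)$ contains $\one_{\{x\}}$
for $x\in Z\setminus Y$. Hence it contains $L^p(\mu|_{\Delta_0})$.

The description of the kernel follows from Theorem~\ref{thm:smooth}(2) and
\eqref{eq:atoms}. Likewise, Theorem~\ref{thm:smooth}(3) and
\eqref{eq:atoms} show that evaluation is an isometric homomorphism on the
bounded members which vanish on $\Delta_0$.

Let $\varphi\in H^\infty(Y)$. For each $x\in Z$, choose a germ in
$\cO_{X,x}$ whose pullback agrees with $\varphi$ near $W\cap\pi^{-1}(x)$.
Choose $a\in\cO(M)$ agreeing with these pullbacks to order $m$ along
$\pi^{-1}(Z)$. Then $a\in\cO(K)$, and $(\varphi-a)/b$ is holomorphic on
$W$. It is also bounded, since $\overline W$ is compact and all the zeros
of $b$ lie in $W$.

By Theorem~\ref{thm:smooth}(3), $(\varphi-a)/b=\hat u$ for a bounded
$u\in R^p(L,\sigma)$. By Lemma~\ref{lem:release}, the bounded function
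$f=a+bu\one_{K\setminus Z}$ belongs to $R^p(K,\mu)$, and $\hat f=\varphi$.
Subtracting $f\one_{\Delta_0}$ gives the required preimage of $\varphi$.
\end{proof}

\subsection{The summands}

\begin{theorem}
\label{thm:rational}
Suppose the compact set $K$ contains no irreducible component of the curve
$X$, and $\pi^{-1}(K)$ has no small holes. Let $Y_1,Y_2,\dots$ be the
components of $Y$. There is a Borel partition $\Delta_0,\Delta_1,\dots$ of
$K$ so that
\begin{equation*}
  R^p(K,\mu)=L^p(\mu|_{\Delta_0})\oplus
  \bigoplus_{i\ge1}R^p(K,\mu|_{\Delta_i}),
\end{equation*}
and the summands $R^p(K,\mu|_{\Delta_i})$ have properties {\rm(1)--(4)} of
Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:singular}, the idempotents
$\one_{Y_i}\in H^\infty(Y)$ correspond to characteristic functions
$\one_{\Delta_i}\in R^p(K,\mu)$. Up to null sets, the $\Delta_i$ are
disjoint from each other and from $\Delta_0$. The series
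$\sum_{i\ge1}\one_{\Delta_i}$ converges in $L^p(\mu)$ to a function whose
evaluation is $1$, and so its sum is $1-\one_{\Delta_0}$. After changes on
null sets we have a partition of $K$.

Multiplication by $\one_{\Delta_i}$ maps $R^p(K,\mu)$ into itself, with
range $R^p(K,\mu|_{\Delta_i})$. Under evaluation it corresponds to
multiplication by $\one_{Y_i}$. This proves the decomposition, property
(3), and the isometric isomorphism in (4).

Each point evaluation is weak-$*$ continuous. On bounded subsets of
$H^\infty(Y_i)$, the weak-$*$ topology is that of pointwise convergence. By
compactness, the isomorphism is a weak-$*$ homeomorphism of unit balls. The
Krein--Smulian theorem completes the proof of (4).

Since $Y_i$ is connected, the $i$-th summand is irreducible. An irreducible
space which is not pure is one dimensional. But $H^\infty(Y_i)$ contains
the restrictions of $h\,\cO(M)$, and so is infinite dimensional. This
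proves (1).

Theorem~\ref{thm:smooth}(1) and \eqref{eq:atoms}, applied to
$\one_{\Delta_i}$, show that $\mu|_{\Delta_i}$ is carried by the closure of
$Y_i$. By (3), the points of $Y_i$ are bounded point evaluations for the
$i$-th summand. To exclude any other $x\in K$, it suffices to find
$a_n\in\cO(K)$ with $a_n(x)\to1$ and $a_n\to0$ in $L^p(\mu|_{\Delta_i})$.
If $x\in Y_j$ with $j\ne i$, take a sequence converging to
$\one_{\Delta_j}$. If $x\notin Y$, take the sequence in
Lemma~\ref{lem:release}. Its limit has evaluation zero, and therefore
vanishes almost everywhere on $\Delta_i$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be the $\cO(X)$-convex hull of the support of $\mu$. It is compact
because $X$ is Stein, and $X$ has no compact irreducible component. By the
Oka--Weil theorem for Stein spaces \cite{GR}, every member of $\cO(K)$ is a
uniform limit on $K$ of members of $\cO(X)$. Hence
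$A^p(X,\mu|_\Delta)=R^p(K,\mu|_\Delta)$ for every Borel set $\Delta$. Taking
powers shows that bounded point evaluations for $\cO(X)$ lie in $K$. So
the two notions of bounded point evaluation agree as well.

Suppose $U\subset M$ is open and relatively compact, with
$\partial U\subset L=\pi^{-1}(K)$. The maximum principle, applied to the
pullbacks of functions in $\cO(X)$, gives $U\subset L$. Thus $M\setminus L$
has no relatively compact component, and $L$ has no small holes. We may
therefore apply Theorem~\ref{thm:rational}, adjoining the null set
$X\setminus K$ to $\Delta_0$.

It remains to show that $W$ is Runge. A compact component of $M\setminus W$
would have a relatively compact open neighborhood $U$ with
$\partial U\subset W$. By the previous paragraph, $\overline U\subset L$.
The maximum principle for $\cO(L)$ then gives $U\subset W$, a
contradiction.
\end{proof}

\section{Extensions and Applications}

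\subsection{Arbitrary compact sets}

When $K$ has small holes, a pure $R^p(K,\mu)$ need not have an open set of
bounded point evaluations, even in the plane (see \cite{CY}). The splitting
into irreducible summands persists, and its proof does not need Thomson's
theorem. For $X=\C$ the following statement is due to Conway and Yang
\cite{CY}.

\begin{theorem}
\label{thm:arbitrary}
Suppose $\mu$ is carried by a compact set $K$ which contains no irreducible
component of the curve $X$. There is a countable Borel partition
$\Delta_0,\Delta_1,\dots$ of $K$ so that $R^p(K,\mu)$ is the $\ell^p$ sum of
$L^p(\mu|_{\Delta_0})$ and pure irreducible spaces
$R^p(K,\mu|_{\Delta_i})$, $i\ge1$.
\end{theorem}

\begin{proof}
Splitting off $\Delta_0$ as in Lemma~\ref{lem:g0}, we may assume that some
annihilator $g_0\in L^q(\mu)$ of $\cO(K)$ is nonzero almost everywhere. The
Borel sets $E$ with $\one_E\in R^p(K,\mu)$ form a $\sigma$-algebra
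$\mathcal E$. Since $\mu$ is finite, it suffices to show that each
$E\in\mathcal E$ of positive measure contains an atom of
$(\mathcal E,\mu)$. For then countably many atoms exhaust $K$ up to a null
set. The corresponding summands are irreducible, and they are pure because
$g_0$ annihilates them.

We claim that $R^p(K,\mu|_E)\cap L^\infty(\mu|_E)$ has a weak-$*$
continuous character $e$. If $E$ contains a point mass, evaluate there.
Otherwise $\mu|_E$ may be viewed as a measure on $L=\pi^{-1}(K)$. The
inclusion \eqref{eq:conductor} does not depend on any assumption about
holes, and it shows that $hg_0\mu|_E$ is a nonzero measure annihilating
$\cO(L)$. Its Cauchy transform is nonzero on a set of positive area.
Lemma~\ref{lem:characters} supplies a character, which we restrict to
obtain $e$.

The set function $E'\mapsto e(\one_{E'})$ is countably additive on the
members of $\mathcal E$ contained in $E$. It takes only the values $0$ and
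$1$, and it vanishes on $\mu$-null sets. The sets of value $1$ are closed
under countable intersections, so one of them has least $\mu$-measure. This
set is an atom.
\end{proof}

\subsection{The sets which occur}

\begin{proposition}
\label{prop:converse}
Let $X$ be an open Riemann surface and let $U\subset X$ be a nonempty
relatively compact Runge open set. There is a measure $\mu$ on $U$ for
which $A^p(X,\mu)$ is pure and the set $W$ of Theorem~\ref{thm:main} is
$U$.
\end{proposition}

\begin{proof}
Let $\{\lambda_j\}$ be a countable dense subset of $X\setminus U$. By the
Runge theorem for open Riemann surfaces \cite[\S25]{Fo}, there are
$f_{j,n}\in\cO(X)$ with $h_{\lambda_j}f_{j,n}\to1$ locally uniformly on $U$
as $n\to\infty$. Each $s_j=1+\sup_n|h_{\lambda_j}f_{j,n}|$ is locally
bounded on $U$. Using an exhaustion of $U$, choose a positive continuous
weight on $U$ which decays so rapidly that every $s_j^p$ is integrable
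against it. Let $\mu$ be this weight times area.

The mean value inequality gives $U\subset W$. By dominated convergence,
$h_{\lambda_j}f_{j,n}\to1$ in $L^p(\mu)$. So no $\lambda_j$ is a bounded
point evaluation. Since $W$ is open, it misses $X\setminus U$. Finally, the
members of $A^p(X,\mu)$ are holomorphic on $U$, so the space is pure.
\end{proof}

\subsection{Boundary values}

The same localization transfers a theorem of Aleman, Richter and Sundberg
\cite{ARS}. We need the following case of their result. Suppose $\tau$ is
carried by the closed unit disk, $P^1(\tau)$ is irreducible, and point
evaluations are locally uniformly bounded on the open disk. Then for
$F\in P^1(\tau)$, the function $\hat F$ has nontangential limit $F(x)$ at
$\tau$-almost every point $x$ of the circle.

\begin{corollary}
Let $X$ be an open Riemann surface and suppose $A^p(X,\mu)$ is pure. Let
$D$ be a coordinate disk, with closure in its chart, such that $W\cap D$ is
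the upper half disk $D^+$. For $f\in A^p(X,\mu)$, the function $\hat f$ has
nontangential limit $f(x)$ at $\mu$-almost every point $x$ of the open
diameter bounding $D^+$.
\end{corollary}

\begin{proof}
Let $\chi\in C_c^\infty(D)$ and $\nu=\dbar(\chi\omega_{g_0})$. By
Proposition~\ref{prop:T}, $\nu$ is carried by $\overline{D^+}$. Let $\tau$
be $|\nu|$ plus area on $D^+$ with a positive continuous weight. Since
$D^+\subset W$, the weight may be chosen so small that \eqref{eq:tau}
holds.

Point evaluations for $P^1(\tau)$ are locally uniformly bounded on $D^+$.
If $L^1(\tau|_E)\subset P^1(\tau)$, then $|\nu|(E)=0$ because $\nu$
annihilates the polynomials. Also $E\cap D^+$ has area zero, because the
members of $P^1(\tau)$ are holomorphic on $D^+$. So $P^1(\tau)$ is pure.
By Lemma~\ref{lem:inG} we have $D^+\subset G(\tau)$, and equality holds
since $G(\tau)$ is an open subset of $\overline{D^+}$. By
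Theorem~\ref{thm:thomson}, $P^1(\tau)$ is irreducible.

A sequence in $\cO(X)$ converging to $f$ also converges in $L^1(\tau)$ to
some $F\in P^1(\tau)$. We have $\hat F=\hat f$ on $D^+$. On the part of the
diameter where $\chi\ne0$, the measures $\tau$ and $\mu$ are mutually
absolutely continuous and $F=f$.

A Riemann map of $D^+$ extends to a homeomorphism of the closures and is
conformal across the open diameter. By Mergelyan's theorem, it carries
$P^1(\tau)$ onto the corresponding space on the unit disk. Now apply the
theorem quoted above and let $\chi$ vary.
\end{proof}

\subsection{Subnormal tuples}

Recall that a commuting tuple of Hilbert space operators is subnormal if it
is the restriction of a commuting normal tuple to a common invariant
subspace.

\begin{corollary}
Let $S=(S_1,\dots,S_n)$ be a cyclic subnormal tuple. Suppose the joint
spectrum of its minimal normal extension lies in a closed analytic curve
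$X\subset\C^n$. Then $S$ is the direct sum of a normal tuple and countably
many irreducible tuples $S^{(i)}$. For each $i$ there is a connected curve
$Y_i$, as in Theorem~\ref{thm:main}, so that the commutant of $S^{(i)}$ is
isometrically isomorphic to $H^\infty(Y_i)$. The joint eigenvalues of the
adjoint of $S^{(i)}$ are the complex conjugates of the points of $Y_i$.
\end{corollary}

\begin{proof}
By the spectral theorem, $S$ is unitarily equivalent to multiplication by
the coordinates on the closure of the polynomials in $L^2(\mu)$, for a
measure $\mu$ with compact support in $X$. The curve $X$ is Stein, and its
holomorphic functions extend to entire functions \cite{GR}. So this closure
is $A^2(X,\mu)$, and \eqref{eq:decomp} decomposes $S$.

The commutant is identified as in Yoshino's theorem \cite{Yo}. If $B$
commutes with $S^{(i)}$ and $u=B1$, then $Bf=uf$ for polynomials $f$.
Passing to subsequences which converge almost everywhere gives the same
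identity for all $f$. Hence $\|u^k\|_2\le\|B\|^k\|1\|_2$ for every $k$, so
that $\|u\|_\infty=\|B\|$. Conversely, every bounded member of the summand
is a multiplier. By Theorem~\ref{thm:main}(4), the commutant is
$H^\infty(Y_i)$. It has no nontrivial idempotents, so $S^{(i)}$ is
irreducible.

Finally, $\bar x$ is a joint eigenvalue of the adjoint exactly when
$x\in\C^n$ is a bounded point evaluation for the polynomials. Such a point
lies in the polynomial hull of the support of $\mu$, and hence in $X$. Now
apply Theorem~\ref{thm:main}(2).
\end{proof}

\end{document}
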